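\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\sm}{\mathsf m}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{On the fixation probabilities and the genealogy of many selected alleles in a population with skewed offspring distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a haploid population of size $N$ with $\Lambda$-type reproduction, in which arbitrarily many completely linked loci are subject to selection and mutation. We prove that in the Bolthausen--Sznitman case $\Lambda(dy)=\kappa\,dy$ this model is exactly solvable as $N\to\infty$. Whatever the fitness landscape, the genealogy of a sample is a Bolthausen--Sznitman coalescent, and the types evolve along its branches as a Markov process whose rates we identify. We obtain the fixation probabilities of any number of competing alleles, and we find that loci with additive effects do not interfere at all. For instance, if mutations of effect $\xi$ arise at rate $U(d\xi)$, then the rate of adaptation is $\int\xi e^{\xi/\kappa}U(d\xi)$, however large the supply of mutations. No other measure $\Lambda$ on $[0,1)$ is free of interference. For every $\Lambda$ we compute the Hill--Robertson effect to leading order under weak selection. In the Beta$(2-\alpha,\alpha)$ family, linked selection hinders an advantageous allele if $\alpha>1$ and helps it if $\alpha<1$. The main tool is a duality in which individuals are sampled with weights.
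\end{abstract}

\section{Introduction}

The formulae of Haldane \cite{H27} and Kimura \cite{K62} give the fixation probability of one selected allele in an otherwise uniform population. Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP} established their counterpart for skewed offspring distributions. If the neutral genealogy is a Beta$(2-\alpha,\alpha)$-coalescent with $1<\alpha<2$, then an allele with moderate advantage $s_N$ fixes with probability asymptotic to $(\alpha s_N)^{1/(\alpha-1)}$. They also predicted a formula for $\alpha=1$.

In general such formulae translate into rates of evolution only when alleles meet their fates one at a time. Linked alleles that segregate together interfere with each other. This is known as the Hill--Robertson effect \cite{HR66}, or as clonal interference \cite{GL98}. Selection then also distorts the genealogy. The ancestral selection graph \cite{KN97,EGT10,BLW16} describes all of this exactly, but it rarely leads to closed formulae. In the domain of attraction of Kingman's coalescent much of the theory therefore rests on expansions for weak selection \cite{LK12,DGP12,GD13} or on the asymptotic analysis of fitness waves \cite{DF07,YEC10,K13,S17}.

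Here we ask how a skewed offspring distribution changes this picture. We show that it can remove the interference completely, and that it can even reverse its sign. The dividing case is the Bolthausen--Sznitman coalescent. For it we determine the limiting joint law of the genealogy and the types of a sample, with arbitrarily many alleles, arbitrary epistasis and recurrent mutation. The answer involves no virtual lineages. Selection leaves the tree unchanged and only modifies the mutation rates along its branches.

This case is of particular biological interest. It arises from offspring laws with tail index one \cite{S03}, and it is the standard model for the genealogy of rapidly adapting populations \cite{BDMM07,NH13,S17}. Earlier results for two alleles, and a related invariance property from the theory of spin glasses, are discussed in Section~\ref{sec:related}.

\subsection{Population model and main results}

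Let $\Lambda$ be a non-zero finite measure on $[0,1)$, and put
\[
\lambda_{b,l}=\int y^{l-2}(1-y)^{b-l}\Lambda(dy)\quad(2\le l\le b),\qquad \lambda_b=\sum_{l=2}^b\binom bl\lambda_{b,l}.
\]
The population consists of $N\ge2$ individuals with types $x_1,\dots,x_N$ in a standard Borel space $E$. One may think of a type as a whole non-recombining genome. We fix a measurable fitness function $f:E\to\R$ and a mutation kernel $q$ on $E$. There are three kinds of events.
\begin{itemize}
\item \emph{Neutral events.} Each set of $l\ge2$ individuals is hit at rate $\lambda_{N,l}$. A uniformly chosen member replaces the other members by its children.
\item \emph{Selective events.} A child of individual $j$ replaces individual $v$ at rate $(f(x_j)-f(x_v))^+/N$.
\item \emph{Mutations.} An individual of type $x$ changes to a type in $dx'$ at rate $q(x,dx')$.
\end{itemize}
Children inherit the type of their parent. With two types and no mutation the type frequencies evolve as in \cite{BBDP}, the time scale $c_N$ of that paper being absorbed into $\Lambda$. We assume that for some finite constants $\bar q$ and $\bar\xi$ and all $x$,
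\begin{equation}\label{eq:ass}
q(x,E)\le\bar q,\qquad |f(x')-f(x)|\le\bar\xi\quad\text{for $q(x,\cdot)$-almost all }x'.
\end{equation}
The function $f$ itself may be unbounded. We write $Qg(x)=\int(g(x')-g(x))q(x,dx')$ and $\mu(g)=\int g\,d\mu$. The initial configuration is deterministic, with empirical type distribution $\mu_0$.

Sample $n$ distinct individuals uniformly at time $T$. Their \emph{marked genealogy} records, for each $t\in[0,T]$, the types of their ancestors at time $t$ and the partition of $\{1,\dots,n\}$ according to these ancestors. Let $\mathbf P^{(N)}_{n,T}$ be its law.

\paragraph{The Bolthausen--Sznitman case.}
Let $\Lambda(dy)=\kappa\,dy$ with $\kappa>0$. The solution of the model is expressed through the equation
\begin{equation}\label{eq:u}
\partial_tu_t=Qu_t+fu_t-\kappa u_t\log u_t,\qquad u_0\equiv1 .
\end{equation}
By Lemma~\ref{lem:u} it has a unique solution of the form $u_t=e^{a(t)f+\rho_t}$ with $\rho_t$ bounded, where
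\[
a(t)=(1-e^{-\kappa t})/\kappa .
\]
Without mutation $u_t=e^{a(t)f}$. For a positive function $u$ we put $q^u(x,dx')=q(x,dx')u(x')/u(x)$.

\begin{defi}\label{def:limit}
Let $\mathbf P_{n,T}$ be the law of the following marked genealogy.
\begin{enumerate}
\item[(i)] Starting from $n$ lines at time $T$, run the $\Lambda$-coalescent backwards to time $0$.
\item[(ii)] Give the lines present at time $0$ independent types with law $u_T(x)\mu_0(dx)/\mu_0(u_T)$.
\item[(iii)] Forwards in time, let the type on each branch jump independently, with kernel $q^{u_{T-t}}$ at time $t$. At a branch point all new branches inherit the current type.
\end{enumerate}
\end{defi}

Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\Lambda(dy)=\kappa\,dy$, $n\le N$ and $T>0$.
\begin{enumerate}
\item[(a)] Let $f$ be bounded and put $R=\exp((\sup f-\inf f)/\kappa)$. For every initial configuration,
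\[
\big\|\mathbf P^{(N)}_{n,T}-\mathbf P_{n,T}\big\|_{TV}\le C_n\big(1+(\kappa+\bar q)T\big)R^{2n+4}\,\frac{\log N}N,
\]
where $C_n$ depends only on $n$.
\item[(b)] Let $\kappa,f,q,n,T$ be fixed, with $f$ possibly unbounded. If the initial fitness values are bounded uniformly in $N$, then $\|\mathbf P^{(N)}_{n,T}-\mathbf P_{n,T}\|_{TV}\to0$ as $N\to\infty$.
\end{enumerate}
\end{thm}

The same method gives fixation probabilities, with a small relative error even for a single copy.

\begin{thm}\label{thm:fix}
Let $\Lambda(dy)=\kappa\,dy$ and $q=0$. Let the individuals have fitness values $f_1,\dots,f_N$, and put $R=\exp((\max_j f_j-\min_j f_j)/\kappa)$. There are absolute constants $c,C>0$ such that, if $R^8\log N\le cN$, the probability $\pi_i$ that the descendants of individual $i$ take over the population satisfies
\[
\pi_i=\frac{e^{f_i/\kappa}}{\sum_je^{f_j/\kappa}}\,(1+\delta_i),\qquad|\delta_i|\le CR^8\,\frac{\log N}N .
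\]
\end{thm}

For additive fitness Theorem~\ref{thm:main} takes a particularly simple form.

\begin{cor}[Absence of interference]\label{cor:loci}
Let $E=E_1\times\dots\times E_L$ and $f(x)=\sum_rf_r(x_r)$. Assume that each mutation changes one coordinate, according to a kernel that depends on this coordinate only, and that $\mu_0$ is a product measure. Then under $\mathbf P_{n,T}$ the $L$ loci are independent given the tree, and each has the law it would have in the absence of the others.
\end{cor}

\begin{cor}[Rate of adaptation]\label{cor:speed}
Let $E=\R$ and $f(x)=x$, and let all individuals start at $0$. Let mutations add $\xi$ to the fitness at rate $U(d\xi)$, where $U$ is a finite measure with bounded support. Under $\mathbf P_{n,T}$ the mutations form a Poisson process on the tree, with intensity $e^{a(r)\xi}U(d\xi)\,dr$ on each branch at time $r$ before sampling. The fitness $X^{(N)}_T$ of an individual sampled at time $T$ satisfies, for every $\eps>0$,
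\begin{equation}\label{eq:speed}
\lim_{T\to\infty}\limsup_{N\to\infty}\PP\big(|X_T^{(N)}/T-v|>\eps\big)=0,\qquad v=\int\xi\,e^{\xi/\kappa}\,U(d\xi).
\end{equation}
\end{cor}

\begin{rem}
\begin{itemize}
\item By Theorem~\ref{thm:fix}, an isolated mutation of effect $\xi$ fixes with probability asymptotic to $e^{\xi/\kappa}/N$. So $v$ is the speed one would obtain if all mutations were isolated, and it is linear in $U$. For $U=U_d\delta_{-s}$, deleterious mutations accumulate at rate $U_de^{-s/\kappa}$, which is the speed of Muller's ratchet in this model.
\item The bound in Theorem~\ref{thm:main}(a) is uniform in the initial configuration. It can therefore be applied to the last $T$ units of time of a population in equilibrium.
\end{itemize}
\end{rem}

\paragraph{General $\Lambda$.}
Now let $E$ be finite and $q=0$. As $N\to\infty$ the type distribution converges to the $\Lambda$-Wright--Fisher process $(\mu_t)$ with selection, see e.g.\ \cite{EGT10}. On smooth functions on the simplex its generator is $\cL=\cL_0+\cL_f$, where
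\begin{align*}
\cL_0F(\mu)&=\int\frac{\Lambda(dy)}{y^2}\sum_x\mu(x)\big[F((1-y)\mu+y\delta_x)-F(\mu)\big],\\
\cL_fF(\mu)&=\sum_x\mu(x)\big(f(x)-\mu(f)\big)\partial_xF(\mu).
\end{align*}
At $y=0$ the integrand is defined by continuity. Let $A$ and $B$ be alleles at two biallelic loci. We identify an allele with the set of types that carry it.

\begin{thm}\label{thm:unique}
Let $f=s\1_A+s'\1_B$, and let $\mu_0$ range over the product measures. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is a multiple of Lebesgue measure.
\item[(ii)] For all $s$, $T$ and $\mu_0$, the mean frequency $\E[\mu_T(A)]$ does not depend on $s'$.
\item[(iii)] For $s=0$ and all $T$ and $\mu_0$, the heterozygosity $\E[\mu_T(A)(1-\mu_T(A))]$ does not depend on $s'$.
\end{enumerate}
\end{thm}

Thus for every other $\Lambda$ there is interference, and selection is visible at linked neutral loci. The direction of the interference under weak selection is governed by
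\[
I=\int(1-y)(1-3y)\,\Lambda(dy)=\lambda_{4,2}-2\lambda_{4,3}.
\]

\begin{thm}\label{thm:sign}
Let $f=s\1_A+g$, where $g$ depends only on loci other than that of $A$. Assume that these loci are independent of $\1_A$ under $\mu_0$, and let $x=\mu_0(A)\in(0,1)$. Put $\pi(s,g)=\PP(\mu_t(A)\to1)$.
\begin{enumerate}
\item[(a)] If $\eps=|s|+\max g-\min g\le\lambda_2/2$, then
\[
\pi(s,g)-\pi(s,0)=-\frac{6I}{\lambda_2^2\lambda_3\lambda_4}\;s\,x(1-x)\operatorname{Var}_{\mu_0}(g)+O\big(\eps^4x(1-x)\big),
\]
with a constant that depends only on $\Lambda$.
\item[(b)] Assume that $\Lambda(\{0\})=0$ and $s^*=-\int\log(1-y)\,y^{-2}\Lambda(dy)<\infty$. Let $s>0$ and $g=s'\1_B$ with $s'>s+s^*$. Then $\pi(s,g)\to1$ as $\mu_0(B)\downarrow0$.
\end{enumerate}
\end{thm}

For $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ with $0<\alpha<2$ one finds
\[
\frac{6I}{\lambda_2^2\lambda_3\lambda_4}=\frac{6\alpha(\alpha-1)}{(\alpha+1)^2(\alpha+2)} .
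\]
So the Hill--Robertson effect has its usual sign in the range $1<\alpha<2$ of \cite{BBDP}, and the opposite sign for $\alpha<1$. For $\Lambda=\delta_y$ it is reversed when $y>1/3$.

Part (b) applies to all $\alpha<1$ and shows that the reversal can be large. By \cite{F13,G14}, an allele with $0<s<s^*$ has $\pi(s,0)<1$. A rare and strongly favoured allele at a linked locus makes its fixation nearly certain, although the two alleles are initially independent.

Theorems~\ref{thm:main} and~\ref{thm:fix} are proved in Section~\ref{sec:proof}, after a sketch in Section~\ref{sec:sketch}. Theorems~\ref{thm:unique} and~\ref{thm:sign} are proved in Section~\ref{sec:general}.

\subsection{Choices of parameter scales}

For $\Lambda(dy)=\kappa\,dy$ we have $\binom N{k+1}\lambda_{N,k+1}=\kappa N/(k(k+1))$. So the neutral events can be described individually. Each individual produces $k$ children at rate
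\begin{equation}\label{eq:beta}
\beta_k=\frac\kappa{k(k+1)},\qquad1\le k\le N-1,
\end{equation}
and these replace a uniformly chosen set of $k$ other individuals. A given individual is thus replaced at a rate asymptotic to $\kappa\log N$, and time is measured in generations if $\kappa=1/\log N$.

Selection is weak if fitness differences are of order $\kappa$. Following \cite[Section~1.6]{BBDP}, it is moderate if $\kappa=1/\log N$ and the differences are of order $s_N=(\log N)^{-\gamma}$ with $0<\gamma<1$. In that case $R=N^{o(1)}$, so Theorems~\ref{thm:main}(a) and~\ref{thm:fix} cover both regimes. For one mutant of advantage $s_N$ in a uniform population, Theorem~\ref{thm:fix} gives the asymptotics $N^{s_N-1}$ predicted in \cite{H18,BBDP}.

\subsection{Duality}\label{sec:duality}

The usual sampling duality draws individuals uniformly, and pays for selection with additional potential ancestors. We draw individuals with weights instead.

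We regard a marked genealogy on $[0,t]$ as one on $[0,T]$ by keeping it constant after time $t$. For a tuple $\bi=(i_1,\dots,i_b)$ of distinct individuals let $G(\bi)$ be their marked genealogy at the current time. With this convention $G(\bi)$ changes only at events. For a positive function $u$ on $E$ and a bounded measurable function $\Phi$ of marked genealogies with $b$ lines, put
\[
p_j=\frac{u(x_j)}{\sum_iu(x_i)},\qquad\nu=\sum_jp_j\delta_{x_j},\qquad p_\bi=\prod_{k=1}^bp_{i_k},\qquad F^u_\Phi=\sum_\bi p_\bi\,\Phi(G(\bi)).
\]
Sums over $\bi$ always run over tuples of distinct individuals, of the length dictated by the summand.

We need two operations at time $t$.
\begin{itemize}
\item For $J\subset\{1,\dots,b\}$ with $|J|\ge2$, index $b-|J|+1$ lines by $J$ and the elements outside $J$, in the order of their least elements. The map $S^t_J$ splits line $J$ at time $t$ into $|J|$ lines of the same type, which gives a genealogy with $b$ lines.
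\item The map $M^t_{k,x'}$ changes the type of line $k$ to $x'$ from time $t$ on.
\end{itemize}
Writing $x(G,k)$ for the final type of line $k$ in $G$, set
\[
Q^u_t\Phi(G)=\sum_{k=1}^b\int\big[\Phi(M^t_{k,x'}G)-\Phi(G)\big]\,q^u(x(G,k),dx').
\]
For a vector $\sm=(\sm^1,\dots,\sm^n)$ of finite signed measures on genealogies with $1,\dots,n$ lines, define
\[
(\mathcal A_t\sm)^b(\Phi)=\sm^b\big(Q_t^{u_{T-t}}\Phi-\lambda_b\Phi\big)+\sum_J\lambda_{b,|J|}\,\sm^{b-|J|+1}(\Phi\circ S^t_J).
\]
Let $\bar\sm^b_t$ be the law obtained from Definition~\ref{def:limit} when the coalescent starts from $b$ lines at time $t\le T$, while (ii) and (iii) are kept as they are. In particular $\bar\sm^n_T=\mathbf P_{n,T}$.

\begin{lem}\label{lem:forward}
For $0\le t\le T$ we have $\bar\sm_t=\bar\sm_0+\int_0^t\mathcal A_r\bar\sm_r\,dr$.
\end{lem}

\begin{proof}
Let $P_{r,t}$ be the transition operator generated by the bounded operators $Q_\cdot^{u_{T-\cdot}}$. Conditioning on the most recent merger before time $t$ gives
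\[
\bar\sm^b_t(\Phi)=e^{-\lambda_bt}\,\bar\sm_0^b(P_{0,t}\Phi)+\sum_J\lambda_{b,|J|}\int_0^te^{-\lambda_b(t-r)}\,\bar\sm_r^{b-|J|+1}\big((P_{r,t}\Phi)\circ S^r_J\big)\,dr .
\]
This is the variation of constants form of the asserted equation.
\end{proof}

We will show that the weighted sample from the population, with weights $u_{T-t}$ at time $t$, solves the same equation up to a small error.

\subsection{Some related models}\label{sec:related}

\paragraph{Two alleles.}
Hallatschek \cite{H18} analysed the frequency process of two alleles in the Bolthausen--Sznitman case and obtained its fixation probability. Cordero and M\"ohle \cite{CM19} proved that with two types, selection and mutation, the number of potential ancestors has a geometric stationary law in this case. They also characterised the measures $\Lambda$ that lead to a geometric law. These are the closest earlier results. For $N=\infty$ they contain the two-type case of Theorem~\ref{thm:fix}. For recent work on fixation probabilities with several alleles in the classical Wright--Fisher setting see \cite{YFM26}.

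\paragraph{Ruelle's cascades and Neveu's branching process.}
Ruelle's probability cascades are invariant in law when their weights are multiplied by random factors attached to the tree and then renormalised \cite{R87,BS98}. Converse statements are proved in \cite{AA09}. The same property of Poisson processes makes the exponential model of \cite{BDMM07} solvable. This known invariance is the idea behind Theorem~\ref{thm:main}. Likewise, the nonlinearity $u\log u$ in \eqref{eq:u} is the branching mechanism of Neveu's process, whose genealogy is the Bolthausen--Sznitman coalescent \cite{BLG00,B+05}. A spatial version of that process is constructed in \cite{FS04}. Our contribution is to show that the invariance absorbs selection and mutation in the $\Lambda$-Moran model, to control the error for finite $N$, and to determine what happens for other $\Lambda$. The proofs do not use results from these papers.

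\paragraph{Interference in the Moran model.}
With binary reproduction the rate of adaptation is far from linear in the supply $NU$ of mutations. For the model of \cite{YEC10} it is $O(\log N/(\log\log N)^2)$ by \cite{K13}, and \cite{S17} determines it in a range of small mutation rates. In such populations the Bolthausen--Sznitman coalescent is produced by selection, and heuristic arguments give fixation probabilities that are exponential in the effect of a weakly selected mutation \cite{GD14}. Expansions of the Hill--Robertson effect for $\Lambda=\delta_0$ are given in \cite{LK12,GD13}. The proof of Theorem~\ref{thm:sign}(a) uses the moment hierarchy that is familiar from this case.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Take $N=\infty$. A neutral event with parent $x$ and size $y$ turns $\mu$ into $(1-y)\mu+y\delta_x$. Let $z=u/\mu(u)$. The weighted distribution $\nu=z\mu$ then turns into $(1-\hat y)\nu+\hat y\delta_x$, where
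\begin{equation}\label{eq:moebius}
\hat y=\frac{yz}{1-y+yz},\qquad z=z(x).
\end{equation}
Since $1/\hat y-1=(1/y-1)/z$, the intensity of these events satisfies
\[
\mu(dx)\,y^{-2}dy=\nu(dx)\,\hat y^{-2}d\hat y .
\]
So $\nu$ has the same jumps as a neutral population. The compensation of the small jumps is not preserved, and the difference acts on $\nu$ like selection with fitness $-\kappa\log u$. Mutation acts on $\nu$ like mutation with kernel $q^u$ together with selection with fitness $Qu/u$. In total $\nu$ is subject to the fitness function
\[
V^u=Qu/u+f-\kappa\log u .
\]
If the weights depend on time, $\partial_t\log u$ has to be added. Equation \eqref{eq:u} says that the sum vanishes for the weights $u_{T-t}$. Hence the weighted population is neutral. At time $T$ the weights are constant, and the weighted sample is the uniform one.

\subsection{Extensions}

\subsubsection*{Fitness that depends on time}
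The computation in Proposition~\ref{prop:gen} concerns a fixed time. Theorem~\ref{thm:main}(a) therefore holds, with the same proof, for a bounded fitness function $f_t$ that is continuous in $t$ in the supremum norm. One replaces $f$ by $f_{T-t}$ in \eqref{eq:u}, and takes the supremum and infimum in $R$ over time as well. Without mutation the initial weights become $\exp(\int_0^Te^{-\kappa t}f_t\,dt)$.

\subsubsection*{Open questions}
We do not know whether, in the Beta family with $s>0$, the difference $\pi(s,g)-\pi(s,0)$ has the sign of $1-\alpha$ for all strengths of selection. We have not shown that the two limits in \eqref{eq:speed} can be interchanged. Finally, recombination does not commute with the weighting, and our method does not cover it.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:fix}}\label{sec:proof}

Throughout this section $\Lambda(dy)=\kappa\,dy$. The population together with its marked genealogy is a time-inhomogeneous Markov jump process. Let $L_t$ be its generator.

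Call a configuration \emph{$(u,R)$-regular} if its fitness values differ by at most $\kappa R$, and if there is an interval $[w,Rw]$ that contains, for every $j$, both $u(x_j)$ and $u(x')$ for $q(x_j,\cdot)$-almost all $x'$. The proofs rest on the following proposition. Constants in $O(\cdot)$ depend only on $b$.

\begin{prop}\label{prop:gen}
Let $N\ge2b+2$ and $1\le R\le N/2$, and put $\eta=(\kappa+\bar q)R^{2b+4}(\log N)/N$. In every $(u,R)$-regular configuration,
\begin{align*}
L_tF^u_\Phi={}&\sum_\bi p_\bi\,\Phi(G(\bi))\Big(\sum_{k=1}^b\big[V^u(x_{i_k})-\nu(V^u)\big]-\lambda_b+O(\eta)\Big)\\
&+\sum_J\sum_\bi p_\bi\,\Phi(S^t_JG(\bi))\big(\lambda_{b,|J|}+O(\eta)\big)\\
&+\sum_\bi p_\bi\,Q^u_t\Phi(G(\bi))+O\big(\bar qR^2\|\Phi\|_\infty/N\big).
\end{align*}
\end{prop}

We first deduce the theorems, and prove the proposition in Section~\ref{sec:proofprop}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
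In case (a) we may assume that $N\ge2n+2$ and $R\le N/2$, since otherwise the bound is trivial. By Lemma~\ref{lem:u} every configuration is $(u_{T-t},R)$-regular. We put $\tau=\infty$.

In case (b) let $\eps=\kappa/(8n+16)$, and let $\tau$ be the first time at which some individual has $|f|>\eps\log N$. For large $N$ we have $\tau>0$, and $\PP(\tau\le T)\to0$ by Lemma~\ref{lem:local}. By Lemma~\ref{lem:u} and \eqref{eq:ass}, the configuration at any time $t<\tau$ is $(u_{T-t},R)$-regular with $R=CN^{2\eps/\kappa}$, where $C$ does not depend on $N$. Then $R^{2n+4}$ is of order $N^{1/2}$.

In both cases let $\eta$ be as in Proposition~\ref{prop:gen} with $b=n$. For $b\le n$ define
\[
\sm^b_t(\Phi)=\E\big[F_\Phi^{u_{T-t}}\text{ at time }t\,;\ \tau>t\big].
\]
By \eqref{eq:u} we have $\partial_t\log u_{T-t}=-V^u$ with $u=u_{T-t}$. In a fixed configuration this gives
\[
\partial_tp_\bi=-p_\bi\sum_{k=1}^b\big[V^u(x_{i_k})-\nu(V^u)\big],
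\]
which cancels the terms containing $V^u$ in Proposition~\ref{prop:gen}. Up to time $\tau$ the jump rates are bounded, and $|F^u_\Phi|\le\|\Phi\|_\infty$ always. Write $\|\sm\|=\max_b\sup_{|\Phi|\le1}|\sm^b(\Phi)|$. Dynkin's formula at time $t\wedge\tau$ yields
\[
\sm_t=\sm_0+\int_0^t\mathcal A_r\sm_r\,dr+\mathsf e_t,\qquad\|\mathsf e_t-\mathsf e_r\|\le\omega(t)-\omega(r)\quad(r\le t),
\]
where $\mathsf e_0=0$ and $\omega(t)=C_n\eta t+\PP(\tau\le t)$. The second part of $\omega$ accounts for the value of $F^u_\Phi$ at time $\tau$, which is discarded in $\sm_t$.

Put $\Delta_t=\sm_t-\bar\sm_t$. Choose $c\ge\lambda_n+n\sup_{t\le T,\,x}q^{u_t}(x,E)$, which is finite by Lemma~\ref{lem:u}. The definition of $\mathcal A_t$ shows that $\|(\mathcal A_t+c)\sm\|\le c\|\sm\|$. Lemma~\ref{lem:forward} and integration by parts give
\[
e^{ct}\|\Delta_t\|\le\|\Delta_0\|+c\int_0^te^{cr}\|\Delta_r\|\,dr+\int_0^te^{cr}\,d\omega(r).
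\]
By Gronwall's lemma, $\|\Delta_T\|\le\|\Delta_0\|+\omega(T)$.

The measures $\sm_0^b$ and $\bar\sm_0^b$ differ only by the tuples in which an individual is repeated. Since $p_j\le R/N$, we get $\|\Delta_0\|\le n^2R/N$. At time $T$ all $p_j$ equal $1/N$, so $\sm^n_T$ differs from $\mathbf P^{(N)}_{n,T}$ by at most $n^2/N+\PP(\tau\le T)$. As $\bar\sm^n_T=\mathbf P_{n,T}$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Use the initial labels as types, and take $u=e^{f/\kappa}$. Then $V^u=0$, and every configuration is $(u,R)$-regular. If $c$ is small, Proposition~\ref{prop:gen} applies with $b\le2$. Put $\eta=\kappa R^8(\log N)/N$, and let $Y=\nu(\{i\})$ be the weighted frequency of type $i$.

With $b=1$ the proposition gives $|L_tY|\le C\eta Y$ and $|L_t(1-Y)|\le C\eta(1-Y)$. Hence $|L_tY|\le2C\eta\,Y(1-Y)$.

With $b=2$, let $\Phi$ be the indicator that the first line has type $i$ and the second does not. Then $F^u_\Phi=Y(1-Y)$, and $\Phi$ vanishes on genealogies that have just been split. Since $\lambda_2=\kappa$, for small $c$ we obtain
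\[
L_t\big(Y(1-Y)\big)\le-\tfrac\kappa2\,Y(1-Y).
\]
Therefore $\int_0^\infty\E[Y_t(1-Y_t)]\,dt\le2Y_0/\kappa$. One type fixes almost surely, so $\pi_i=\lim_t\E[Y_t]$. It follows that $|\pi_i-Y_0|\le4C\eta Y_0/\kappa$, which is the claim.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:loci} and~\ref{cor:speed}]
In Corollary~\ref{cor:loci} the product of the one-locus solutions of \eqref{eq:u} is a solution, and hence equals $u_t$. So the law in Definition~\ref{def:limit}(ii) is a product, and the kernel in (iii) is the sum of the one-locus kernels.

In Corollary~\ref{cor:speed} the solution is $u_t(x)=e^{a(t)x+\rho(t)}$, where $\rho'=\int(e^{a\xi}-1)U(d\xi)-\kappa\rho$ and $\rho(0)=0$. This gives the stated intensity. Under $\mathbf P_{1,T}$ the final type is compound Poisson, with mean $vT+O(1)$ and variance $O(T)$. Theorem~\ref{thm:main}(b) and Chebyshev's inequality give \eqref{eq:speed}.
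\end{proof}

\subsection{Bounds on the generator}

We prepare the treatment of the neutral events with three lemmas. Fix a configuration as in Proposition~\ref{prop:gen}. Put $z_j=Np_j\in[1/R,R]$, and write $\langle\cdot\rangle$ for the average over $j=1,\dots,N$, so that $\langle z\rangle=1$. Let $d_j(y)=1-y+yz_j\ge1/R$, and let $\hat y_j=yz_j/d_j(y)$ as in \eqref{eq:moebius}.

If children of $j$ replace a set $S$ of $k$ other individuals, then the total weight is multiplied by
\[
D=1+kp_j-p(S),\qquad p(S)=\sum_{v\in S}p_v .
\]
By regularity, $D\ge1/R$.

\begin{lem}\label{lem:victims}
Let $S$ be a uniform $k$-subset of the individuals other than $j$, and let $y=k/N$. For a set $H$ of $h\le b$ individuals other than $j$,
\[
\E\big[\1_{\{S\cap H=\emptyset\}}D^{-b}\big]=(1-y)^hd_j(y)^{-b}+O(R^{b+4}y/N).
\]
\end{lem}

\begin{proof}
We have
\[
\PP(S\cap H=\emptyset)=\prod_{r=1}^{h}\Big(1-\frac k{N-r}\Big)^+=(1-y)^h+O(y/N).
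\]
If this probability is zero, we are done. Otherwise condition on the event. Then $S$ is uniform among the remaining $N-1-h$ individuals. So $p(S)$ has mean $k(1-p_j-p(H))/(N-1-h)=y+O(Ry/N)$ and variance at most $k(R/N)^2=R^2y/N$. Moreover $D-d_j(y)=y-p(S)$. Expand $D^{-b}$ to first order around $d_j(y)$. On $[1/R,\infty)$ the first two derivatives of $D\mapsto D^{-b}$ are $O(R^{b+1})$ and $O(R^{b+2})$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:sum}
Let $\psi\in C^2[0,1]$ with $\psi(0)=\psi'(0)=0$ and $|\psi''|\le M$. If $|a_k-\psi(k/N)|\le Mk/N^2$ for $1\le k<N$, then
\[
N\sum_{k=1}^{N-1}\beta_ka_k=\kappa\int_0^1\psi(y)\,\frac{dy}{y^2}+O\Big(\kappa M\frac{\log N}N\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:beta}, $N\beta_k=\kappa\int_{k/N}^{(k+1)/N}y^{-2}dy$. On this interval $|a_k-\psi(y)|\le2My/N$, because $|\psi'(y)|\le My$. The interval $[0,1/N]$ contributes at most $\kappa M/N$ to the integral.
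\end{proof}

The next lemma is the place where Lebesgue measure is essential.

\begin{lem}\label{lem:int}
For $2\le l\le b$, an individual $j$ and a tuple $\bi$ of length $b$, let
\[
\psi_{l,j}(y)=z_j^{-1}\hat y_j^{\,l}(1-\hat y_j)^{b-l},\qquad
\psi_\bi(y)=\big\langle(1-\hat y)^b-1\big\rangle+\sum_{j\in\bi}z_j^{-1}\hat y_j(1-\hat y_j)^{b-1}.
\]
Both functions vanish at $0$ together with their first derivatives, and their second derivatives are $O(R^{2b+3})$. Furthermore
\begin{align*}
\kappa\int_0^1\psi_{l,j}(y)\,\frac{dy}{y^2}&=\lambda_{b,l},\\
\kappa\int_0^1\psi_\bi(y)\,\frac{dy}{y^2}&=-\lambda_b-\kappa\sum_{j\in\bi}\big[\log u(x_j)-\nu(\log u)\big].
\end{align*}
\end{lem}

\begin{proof}
We have $1-\hat y_j=(1-y)/d_j(y)$, and $d_j^{-b}$ and its first two derivatives are $O(R^{b+4})$. This gives the bounds. Also $\psi_\bi'(0)=-b\langle z\rangle+b=0$, and the other values at $0$ are clear.

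The map $y\mapsto\hat y_j$ is a bijection of $[0,1]$, and $y^{-2}dy=z_j\hat y_j^{-2}d\hat y_j$. This proves the first identity. For the second, use $\langle z\rangle=1$ to write
\begin{align*}
\psi_\bi={}&\big\langle(1-\hat y)^b-1+b\hat y\big\rangle+\sum_{j\in\bi}z_j^{-1}\hat y_j\big((1-\hat y_j)^{b-1}-1\big)\\
&-b\langle\hat y-yz\rangle+\sum_{j\in\bi}z_j^{-1}(\hat y_j-yz_j).
\end{align*}
Each of the four terms is of order $y^2$ at $0$. By the same substitution, the first line contributes
\[
\kappa\int_0^1\big((1-y)^b-1+by(1-y)^{b-1}\big)\frac{dy}{y^2}=-\lambda_b .
\]
For the second line note that
\[
\int_0^1(\hat y_j-yz_j)\,\frac{dy}{y^2}=-z_j\int_0^1\frac{z_j-1}{d_j(y)}\,dy=-z_j\log z_j .
\]
So it contributes $\kappa b\langle z\log z\rangle-\kappa\sum_{j\in\bi}\log z_j$. Finally, $\langle z\log z\rangle=\sum_jp_j\log z_j$, and $\log z_j-\log u(x_j)$ does not depend on $j$.
\end{proof}

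\subsection{Proof of Proposition~\ref{prop:gen}}\label{sec:proofprop}

Consider a neutral or selective event in which children of $j$ replace a set $S$ of size $k$. Classify the tuples after the event by the set $J$ of coordinates that lie in $S\cup\{j\}$.
\begin{itemize}
\item If $|J|\le1$, the genealogy is that of a tuple $\bi$ before the event with $\bi\cap S=\emptyset$. Such a tuple is obtained $k+1$ times if $j\in\bi$, and once otherwise.
\item If $|J|=l\ge2$, the genealogy is $S^t_JG(\bi)$ for a tuple $\bi$ of length $b-l+1$ that avoids $S$ and has $i_J=j$. Such a tuple is obtained $(k+1)_l=(k+1)k\cdots(k+2-l)$ times.
\end{itemize}
Hence the event changes $F^u_\Phi$ by
\begin{equation}\label{eq:jump}
\begin{split}
&\sum_\bi p_\bi\,\Phi(G(\bi))\Big[(1+k\1_{\{j\in\bi\}})\1_{\{\bi\cap S=\emptyset\}}D^{-b}-1\Big]\\
&\qquad+\sum_J\sum_{\bi:\,i_J=j}p_\bi\,\Phi(S_J^tG(\bi))\Big[(k+1)_{|J|}\,p_j^{|J|-1}\1_{\{\bi\cap S=\emptyset\}}D^{-b}\Big].
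\end{split}
\end{equation}
We sum the two brackets against the rates, and then treat the mutations.

\medskip\noindent\textbf{Neutral events.}
Fix $\bi$ of length $b$, and let $y=k/N$. Let $a_k$ be the first bracket in \eqref{eq:jump}, averaged over $S$ and over all $N$ parents $j$. By Lemma~\ref{lem:victims}, the average over $S$ for a parent $j\notin\bi$ is
\[
(1-\hat y_j)^b-1+O(R^{b+4}y/N).
\]
For a parent $j\in\bi$ it is
\[
(k+1)(1-y)^{b-1}d_j^{-b}-1+O(R^{b+4}y)=Nz_j^{-1}\hat y_j(1-\hat y_j)^{b-1}+(1-\hat y_j)^b-1+O(R^{b+4}y).
\]
Thus $a_k=\psi_\bi(y)+O(R^{b+4}y/N)$. By Lemmas~\ref{lem:sum} and~\ref{lem:int}, the coefficient of $p_\bi\Phi(G(\bi))$ is
\begin{equation}\label{eq:neutral}
N\sum_k\beta_ka_k=-\lambda_b-\kappa\sum_{j\in\bi}\big[\log u(x_j)-\nu(\log u)\big]+O(\eta).
\end{equation}

Next fix $J$ with $|J|=l$, and a tuple $\bi$ with $i_J=j$. Since $l\ge2$, we have $(k+1)_l/N^l=y^l+O(y/N)$. By Lemma~\ref{lem:victims}, the second bracket in \eqref{eq:jump}, averaged over $S$ and divided by $N$, equals
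\[
z_j^{l-1}\big(y^l+O(y/N)\big)\big((1-y)^{b-l}d_j^{-b}+O(R^{b+4}y/N)\big)=\psi_{l,j}(y)+O(R^{2b+3}y/N).
\]
By Lemmas~\ref{lem:sum} and~\ref{lem:int}, the coefficient of $p_\bi\Phi(S^t_JG(\bi))$ is $\lambda_{b,l}+O(\eta)$.

\medskip\noindent\textbf{Selective events.}
Here $S=\{v\}$, the rate is at most $\kappa R/N$, and $|D-1|\le R/N\le1/2$. The second bracket in \eqref{eq:jump} is $O(R/N)$. Summed over $v$ it contributes $O(\kappa R^2/N)$.

Put $g_j=\1_{\{j\in\bi\}}-bp_j$. The first bracket equals
\[
g_j-g_v+O\Big(\1_{\{j,v\in\bi\}}+(\1_{\{j\in\bi\}}+\1_{\{v\in\bi\}})\frac RN+\frac{R^2}{N^2}\Big).
\]
Summed against the rates, the remainder is $O(\kappa R^3/N)$. For any numbers $g_1,\dots,g_N$ we have
\begin{equation}\label{eq:cov}
\frac1N\sum_{j,v}(f(x_j)-f(x_v))^+(g_j-g_v)=\sum_jg_j\big(f(x_j)-\langle f\rangle\big).
\end{equation}
So the coefficient of $p_\bi\Phi(G(\bi))$ is
\begin{equation}\label{eq:sel}
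\sum_{j\in\bi}\big[f(x_j)-\nu(f)\big]+O(\eta).
\end{equation}

\medskip\noindent\textbf{Mutations.}
If individual $j$ mutates to $x'$, the total weight is multiplied by $1+\delta$, where
\[
\delta=\frac{u(x')-u(x_j)}{\sum_iu(x_i)},\qquad|\delta|\le R/N .
\]
If $j\notin\bi$, the term $p_\bi\Phi(G(\bi))$ is multiplied by $1-b\delta+O(R^2/N^2)$. If $j=i_k$, it is replaced by
\[
p_\bi\,\frac{u(x')}{u(x_j)}\,\Phi(M^t_{k,x'}G(\bi))\,(1+O(R/N)).
\]
Now $\sum_j\int\delta\,q(x_j,dx')=\nu(Qu/u)$, and $-q(x,E)=Qu(x)/u(x)-q^u(x,E)$. Also $q^u(x_j,E)\le\bar qR$. Hence the mutations contribute
\begin{equation}\label{eq:mut}
\sum_\bi p_\bi\Big(Q^u_t\Phi(G(\bi))+\Phi(G(\bi))\sum_{j\in\bi}\Big[\frac{Qu}u(x_j)-\nu\Big(\frac{Qu}u\Big)\Big]\Big)+O\big(\bar qR^2\|\Phi\|_\infty/N\big).
\end{equation}
Adding \eqref{eq:neutral}, \eqref{eq:sel}, \eqref{eq:mut} and the splitting terms proves the proposition. \qed

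\section{Proof of Theorems~\ref{thm:unique} and~\ref{thm:sign}}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Statement (i) implies (ii) and (iii) by Theorem~\ref{thm:main} and Corollary~\ref{cor:loci}, with $n=1$ and $n=2$. For the converse we apply strong selection for a short time.

\medskip\noindent\textbf{Step 1: an expansion.}
Let $\varphi=s\1_A+s'\1_B$, and let $\Theta_r\mu=e^{r\varphi}\mu/\mu(e^{r\varphi})$. Fix a product measure $\nu$ of full support. Run the process with fitness $f=\varphi/T$ from the product measure $\mu_0=\Theta_{-1}\nu$. For smooth $F$ we have $\cL_f(F\circ\Theta_r)=T^{-1}\partial_r(F\circ\Theta_r)$. So Dynkin's formula gives, for $0\le r_0\le1$,
\[
\E[F(\mu_{r_0T})]=F(\Theta_{r_0}\mu_0)+T\int_0^{r_0}\E\big[\cL_0(F\circ\Theta_{r_0-r})(\mu_{rT})\big]\,dr .
\]
The function $\cL_0(F\circ\Theta_r)(\mu)$ is bounded and continuous in $(r,\mu)$. Taking $F=|\cdot-\Theta_{r_0}\mu_0|^2$ shows that $\mu_{r_0T}\to\Theta_{r_0}\mu_0$ in probability as $T\to0$. Therefore
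\begin{equation}\label{eq:short}
\E[F(\mu_T)]=F(\nu)+T\int_0^1\cL_0(F\circ\Theta_r)(\Theta_{-r}\nu)\,dr+o(T).
\end{equation}

Let $F$ be the function of $\mu(A)$ that appears in (ii) or (iii). For a given product measure $\mu_0$, the value $\Theta_r\mu_0(A)$ does not depend on $s'$. So under (ii) or (iii) the integral in \eqref{eq:short} is the same as for $s'=0$. Replacing $\varphi$ by $\theta\varphi$ turns it into $\theta^{-1}\int_0^\theta$ of the same integrand. Differentiating in $\theta$, we conclude that
\[
K=\cL_0(F\circ\Theta_1)(\mu),\qquad\mu=\Theta_{-1}\nu,
\]
has the same value as for $s'=0$.

\medskip\noindent\textbf{Step 2: evaluation of $K$.}
Write $x=\nu(A)$ and $z=d\nu/d\mu=z_Az_B$, with one factor for each locus. Put
\[
\ell(z)=\int\frac{z-1}{1-y+yz}\,\Lambda(dy),\qquad\gamma(z)=z^2\ell'(z)=\int\frac{z^2}{(1-y+yz)^2}\,\Lambda(dy).
\]
A neutral event acts on $\nu$ as described at \eqref{eq:moebius}.

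In case (iii) we have $z=z_B$, and the parent carries $A$ with probability $x$ independently of $z_B$. On average over this allele, the event changes $\nu(A)(1-\nu(A))$ by $-\hat y^2x(1-x)$. So $K=-x(1-x)\,\mu(\gamma(z_B))$, and we obtain
\begin{equation}\label{eq:affine}
\mu(\gamma(z_B))=\gamma(1).
\end{equation}

In case (ii) the event changes $\nu(A)$ by $\hat y(\1_A-x)$. We have $\mu(z(\1_A-x))=0$ and $\hat y-yz=-y^2z(z-1)/(1-y+yz)$. Hence $K=-\operatorname{Cov}_\nu(\1_A,\ell(z))$, and therefore
\[
\operatorname{Cov}_\nu(\1_A,\ell(z_Az_B))=\operatorname{Cov}_\nu(\1_A,\ell(z_A)).
\]
Here $z_A=1+s(\1_A-x)+O(s^2)$. Differentiating at $s=0$ gives $\nu(z_B\ell'(z_B))=\ell'(1)$, which is again \eqref{eq:affine}.

\medskip\noindent\textbf{Step 3: identification of $\Lambda$.}
As $s'$ and $\nu(B)$ vary, the law of $z_B$ under $\mu$ runs through all two-point laws on $(0,\infty)$ with mean $1$. By \eqref{eq:affine}, $\gamma$ is therefore affine. Since $\Lambda(\{1\})=0$, dominated convergence gives $\gamma(0+)=0$. So $\gamma(z)=\kappa z$ for some $\kappa>0$, that is,
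\[
\int(1+y(z-1))^{-2}\Lambda(dy)=\kappa/z .
\]
Expanding at $z=1$ gives $\int y^k\Lambda(dy)=\kappa/(k+1)$ for all $k\ge0$. Hence $\Lambda(dy)=\kappa\,dy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}(a)]
We construct a function that is harmonic up to order $\eps^4$. Let $C_r(\mu)$ be the joint cumulant under $\mu$ of $\1_A$ and $r$ copies of $f$. Let $\sigma^2(\mu)=\operatorname{Var}_\mu(f)$ and $h(\mu)=\mu(A)(1-\mu(A))$.

The operator $\cL_f$ is differentiation along the tilts $e^{rf}\mu/\mu(e^{rf})$. Hence $\cL_fC_r=C_{r+1}$, with $C_0=\mu(A)$, and $\cL_f\sigma^2=O(\eps^3)$. For $r\ge1$, $C_r$ is the covariance of $\1_A$ with a function of oscillation $O(\eps^r)$. So $C_r=O(\eps^rh)$, and $|C_1|\le\eps h$.

Apply Lemma~\ref{lem:moments} to $f+\theta\1_A$ and differentiate at $\theta=0$. With $W=(\lambda_2-I)C_3-6I\,C_1\sigma^2$ this gives
\[
\cL_0C_0=0,\qquad\cL_0C_1=-\lambda_2C_1,\qquad\cL_0C_2=-\lambda_3C_2,\qquad\cL_0W=-\lambda_2\lambda_4C_3 .
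\]
Define
\[
F=C_0+\frac{C_1}{\lambda_2}+\frac{C_2}{\lambda_2\lambda_3}+\frac W{\lambda_2^2\lambda_3\lambda_4}.
\]
All terms in $\cL F$ but the last cancel, so $\cL F=\cL_fW/(\lambda_2^2\lambda_3\lambda_4)=O(\eps^4h)$.

Moreover $\cL h=-\lambda_2h+(1-2\mu(A))C_1\le-\lambda_2h/2$, whence $\E[h(\mu_t)]\le x(1-x)e^{-\lambda_2t/2}$. In particular the drift of $\mu_t(A)$ is integrable, and $\mu_t(A)$ converges almost surely to $0$ or $1$. As $F-\mu(A)=O(h)$, Dynkin's formula yields
\[
\pi(s,g)=F(\mu_0)+O\big(\eps^4x(1-x)\big).
\]
Under $\mu_0$ the variables $\1_A$ and $g$ are independent. So $C_r(\mu_0)$ does not depend on $g$, while $C_1=sx(1-x)$ and $\sigma^2=s^2x(1-x)+\operatorname{Var}_{\mu_0}(g)$. Subtracting the same formula for $g=0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}(b)]
We have $\int y^{-1}\Lambda(dy)\le s^*<\infty$. So the process is driven by a Poisson process of events $(t,y)$ with intensity $dt\,y^{-2}\Lambda(dy)$, and no compensation is needed.

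Write $P_t=\mu_t(B)$. Selection increases $\log(P_t/(1-P_t))$ at rate at least $s'-s$. A neutral event of size $y$ multiplies $P_t/(1-P_t)$ by at least $1-y$. Since $s'-s>s^*$, the law of large numbers shows that almost surely $P_t>0$ for all $t$ and $P_t\to1$.

Let $Y_t=\mu_t(A\cap B)/P_t$, so that $Y_0=x$. Then $dY_t=sY_t(1-Y_t)\,dt+dM_t$, where $M$ is a martingale with
\[
d\langle M\rangle_t=Y_t(1-Y_t)\chi(P_t)\,dt,\qquad\chi(p)=\int\frac p{((1-y)p+y)^2}\,\Lambda(dy).
\]
The integrand in $\chi$ is at most $p/\max(p,y)^2\le1/y$. So $\chi$ is bounded, and $\chi(p)\to0$ as $p\to0$. Also $\E[P_t]\le P_0e^{(s+s')t}$. For fixed $T$ it follows that $\E[\langle M\rangle_T]\to0$ as $P_0\to0$. By Doob's inequality and Gronwall's lemma, $Y_T$ then converges in probability to $xe^{sT}/(1-x+xe^{sT})$.

Finally, $Y$ is a bounded submartingale with $\int_0^\infty Y_t(1-Y_t)\,dt<\infty$, so it converges to $0$ or $1$. As $P_t\to1$, the frequency $\mu_t(A)$ has the same limit. Thus $\pi(s,g)\ge\E[Y_T]$ for every $T$. Let $P_0\to0$ and then $T\to\infty$.
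\end{proof}

\appendix
\section{Technical results}

This appendix contains the three auxiliary statements used above.

\begin{lem}\label{lem:u}
Under \eqref{eq:ass}, equation \eqref{eq:u} has a unique solution $u_t=e^{a(t)f+\rho_t}$ such that $t\mapsto\rho_t$ is continuously differentiable in the space of bounded measurable functions. It satisfies
\[
-\bar q/\kappa\le\rho_t\le\bar qe^{\bar\xi/\kappa}/\kappa .
\]
If $f$ is bounded, then $a(t)\inf f\le\log u_t\le a(t)\sup f$.
\end{lem}

\begin{proof}
Since $a'=1-\kappa a$, equation \eqref{eq:u} is equivalent to $\rho_0=0$ and
\[
\partial_t\rho_t(x)=\int\Big(e^{a(t)(f(x')-f(x))+\rho_t(x')-\rho_t(x)}-1\Big)q(x,dx')-\kappa\rho_t(x).
\]
By \eqref{eq:ass} the right-hand side is locally Lipschitz in the supremum norm, so there is a unique maximal solution. The integral is at least $-\bar q$, which gives the lower bound. At points where $\rho_t$ is within $\delta$ of its supremum, the integral is at most $\bar qe^{\bar\xi/\kappa+\delta}$. So the upper right derivative of $\sup\rho_t$ is at most $\bar qe^{\bar\xi/\kappa}-\kappa\sup\rho_t$. This gives the upper bound, and the solution is global.

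For bounded $f$ apply the same argument to $\log u_t$, whose time derivative is $Qu_t/u_t+f-\kappa\log u_t$. At points within $\delta$ of the supremum $Qu_t/u_t\le\bar q(e^\delta-1)$, and at points within $\delta$ of the infimum $Qu_t/u_t\ge\bar q(e^{-\delta}-1)$.
\end{proof}

\begin{lem}\label{lem:local}
In the setting of Theorem~\ref{thm:main}(b), $\max_{t\le T}\max_j|f(x_j(t))|/\log N\to0$ in probability.
\end{lem}

\begin{proof}
Fix $c\ge1$. Let $\langle\cdot\rangle_t$ denote the population average at time $t$, and put
\[
Z^-_t=\langle e^{-cf}\rangle_t,\qquad Z_t^+=\langle e^{(c+T-t)f}\rangle_t,\qquad C=\bar qe^{(c+T)\bar\xi}.
\]
Neutral events do not contribute to the drift of an average. Mutations contribute at most $CZ^\pm_t$. Selective events decrease $Z^-$. By \eqref{eq:cov}, the selective events and the time derivative together contribute $-\langle f\rangle_tZ^+_t$ to the drift of $Z^+$. So
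\[
e^{-Ct}Z^-_t\qquad\text{and}\qquad Z^+_t\exp\Big(\int_0^t\langle f\rangle_r\,dr-Ct\Big)
\]
are non-negative local supermartingales, with initial values bounded uniformly in $N$.

By the maximal inequality, $\sup_{t\le T}Z^-_t$ is tight. Jensen's inequality gives $-\langle f\rangle_t\le c^{-1}\log Z^-_t$, so $\sup_{t\le T}Z^+_t$ is tight as well. Since $e^{c|f(x_j(t))|}\le N(Z^-_t+Z^+_t)$ and $c$ is arbitrary, the claim follows.
\end{proof}

\begin{lem}\label{lem:moments}
Let $c_2,c_3,c_4$ be the central moments under $\mu$ of a fixed function on $E$, and let $k_4=c_4-3c_2^2$. Then for every $\Lambda$,
\[
\cL_0c_2=-\lambda_2c_2,\qquad\cL_0c_3=-\lambda_3c_3,\qquad\cL_0\big((\lambda_2-I)k_4-6Ic_2^2\big)=-\lambda_2\lambda_4k_4 .
\]
\end{lem}

\begin{proof}
Let the value of the function at the parent deviate by $d$ from the mean. An event of size $y$ turns the three central moments into
\begin{align*}
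&(1-y)(c_2+yd^2),\\
&(1-y)(c_3-3ydc_2-y^3d^3)+y(1-y)^3d^3,\\
&(1-y)(c_4-4ydc_3+6y^2d^2c_2+y^4d^4)+y(1-y)^4d^4 .
\end{align*}
Averaging over the parent, the new values of $c_2$, $c_3$, $c_4$ and $c_2^2$ are
\begin{gather*}
(1-y^2)c_2,\qquad(1-3y^2+2y^3)c_3,\qquad(1-4y^2+6y^3-3y^4)c_4+6y^2(1-y)c_2^2,\\
(1-3y^2+2y^3)c_2^2+y^2(1-y)^2c_4 .
\end{gather*}
Since $\lambda_3=\int(3-2y)\Lambda(dy)$, the first two claims follow. Using $\lambda_3-3\lambda_{4,2}=\lambda_2-I$, we also get
\[
\cL_0k_4=-(\lambda_2+6\lambda_{4,2})k_4-6Ic_2^2,\qquad\cL_0c_2^2=\lambda_{4,2}k_4-(\lambda_2-I)c_2^2 .
\]
The third claim now follows from $\lambda_4=\int(6-8y+3y^2)\Lambda(dy)=\lambda_2-I+6\lambda_{4,2}$.
\end{proof}

\end{document}
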